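\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Homeomorphic approximation of monotone maps]{Sharp Integrability of the Distortion for Homeomorphic Approximation of Monotone Maps in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a monotone map of class $W^{1,3}$ between domains in $\R^3$, we determine the degree of integrability of the distortion that forces the map to be a uniform limit of homeomorphisms. The critical exponent is $3/2$. In particular, a question of Kangasniemi and Onninen, who proposed the exponent $1/2$, has a negative answer. We also find the optimal range of exponents for maps of class $W^{1,s}$, $s>3$, and for deformations of finite Neo-Hookean energy.
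\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ and $\Omega'$ be domains in $\R^3$. A mapping $f\in W^{1,3}_{\loc}(\Omega,\R^3)$ is of \emph{finite distortion} if there is a measurable function $K\colon\Omega\to[1,\infty)$ with
\[
|Df(x)|^3\le K(x)J_f(x)\qquad\text{a.e. in }\Omega .
\]
We write $K_f$ for the least such function. We call $f\colon\Omega\to\Omega'$ \emph{monotone} if it is a continuous proper surjection and each fiber $f^{-1}(y)$ is connected. We call $f$ a \emph{near-homeomorphism} if for every continuous $\varepsilon\colon\Omega\to(0,\infty)$ there is a homeomorphism $g$ of $\Omega$ onto $\Omega'$ with $|g-f|<\varepsilon$. A near-homeomorphism of bounded domains with homeomorphic boundary values is thus a uniform limit of homeomorphisms with the same boundary values.

Monotone maps enter Nonlinear Elasticity (NE) as limits of minimizing sequences of homeomorphisms, for instance for the Neo-Hookean energies
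\begin{equation}\label{eq:neo}
\mathcal E^s_q[f]=\int_\Omega |Df|^s+J_f^{-q}\,dx,\qquad 3\le s<\infty,\quad 0<q<\infty,
\end{equation}
where the integrand is infinite if $J_f\le0$. It is therefore natural to ask whether every monotone map of finite energy is a limit of homeomorphisms. In the plane, monotone maps are uniform limits of homeomorphisms by a theorem of Youngs~\cite{You}, and Iwaniec and Onninen~\cite{IO} proved the Sobolev version. In space, Sobolev homeomorphisms can be approximated by diffeomorphisms according to the recent preprints~\cite{OAI}. However, a monotone map need not be a limit of homeomorphisms at all, since its fibers may contain loops. This was shown by Bing~\cite{Bing}.

Integrability of the distortion restricts such behavior. A monotone $W^{1,3}$-map with $K_f\in L^2_{\loc}$ is a homeomorphism, see~\cite{HK2,KO}. Kangasniemi and Onninen~\cite{KO} realized Bing's example with $K_f\in L^p$ for every $p<1/2$, and asked the following~\cite[Question 1.7]{KO}. \emph{Let $f$ be a monotone $W^{1,3}$-map of the unit ball $\B$ onto itself with homeomorphic boundary values and $K_f\in L^{1/2}(\B)$. Is $f$ a uniform limit of homeomorphisms, and if so, also a limit in $W^{1,3}$?}

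We show that the answer is negative, and that the correct exponent for uniform approximation is $3/2$. This is the case $s=3$ of the following two theorems.

\begin{thm}\label{thm:pos}
Let $3\le s\le\infty$, $p>0$ and $\frac1s+\frac1p\le1$. If $f\in W^{1,s}_{\loc}(\Omega,\R^3)$ is a monotone map of $\Omega$ onto $\Omega'$ of finite distortion with $K_f\in L^p_{\loc}(\Omega)$, then $f$ is a near-homeomorphism.
\end{thm}

\begin{thm}\label{thm:neg}
Let $3\le s\le\infty$, $p>0$ and $\frac1s+\frac1p>1$. There is a monotone map $f\colon\B\to\B$ of finite distortion, equal to the identity near $\partial\B$, such that $f\in W^{1,s}(\B,\R^3)$, $K_f\in L^p(\B)$, and some fibers of $f$ are homeomorphic to the complete bipartite graph $K_{2,3}$. This map is neither a locally uniform limit nor a weak $W^{1,3}$-limit of homeomorphisms.
\end{thm}

Theorem~\ref{thm:neg} contradicts the case $n=3$, $k=1$ of \cite[Theorem 1.3]{KO}, which asserts that preimages of balls have trivial first real homology once $K_f\in L^{1/2}_{\loc}$. The explicit Lipschitz map in Step~1 of Section~\ref{sec:neg} is already a counterexample to that statement; see also Remark~\ref{rk:KO}. Our proofs do not rely on the results of~\cite{KO}.

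The question was motivated by the energies \eqref{eq:neo}, and for these we also obtain the exact range.

\begin{thm}\label{thm:neo}
Let $3\le s<\infty$ and $0<q<\infty$.
\begin{itemize}
\item[(a)] If $\frac3s+\frac1q\le1$, then every monotone Sobolev map $f\colon\Omega\to\Omega'$ with $\mathcal E^s_q[f]<\infty$ is a near-homeomorphism.
\item[(b)] If $\frac3s+\frac1q>1$, then there is a monotone Sobolev map $f$ of $\B$ onto a bounded domain, bi-Lipschitz near $\partial\B$, with $\mathcal E^s_q[f]<\infty$, which is not a locally uniform limit of homeomorphisms.
\end{itemize}
\end{thm}

Our starting point is the method by which Dole\v{z}alov\'a, Onninen, Y.~Zhu and Z.~Zhu~\cite{DOZZ}, following Koskela, Onninen and Rajala~\cite{KOR}, estimate the reciprocal of the Jacobian. They average the areas of the preimages of concentric spheres by the co-area formula, control the average by the distortion, and obtain a volume bound from the isoperimetric inequality. We draw a topological conclusion from the same area bound: a set enclosed by surfaces of small area can be pushed into a graph. Hence the only obstruction to constructing an approximate inverse of $f$ lies on the two-dimensional faces of a grid. The condition $K_f|Df|\in L^1_{\loc}$ removes this obstruction.

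For Theorem~\ref{thm:neg} we collapse a one-parameter family of graphs filling a two-dimensional complex. With evenly spaced graphs this gives every $p<1$. To go beyond $p=1$, we redistribute the graphs so that, at every scale, the strip between two of them is very thin along most of its length and carries its area in short bulges.

\section{Preliminary}

Here we collect the topological and analytic facts used later. We write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $A\approx B$ if also $B\lesssim A$.

\subsection{Cell-like maps}

\begin{defn}
A compact set $X\subset\R^3$ is \emph{cell-like} if it is contractible in each of its neighborhoods. It is \emph{cellular} if it is the intersection of a sequence of closed topological balls, each contained in the interior of the previous one.
\end{defn}

Cellular sets are cell-like. The next result is due to Armentrout~\cite{Arm} and Siebenmann~\cite{Sie}, combined with McMillan's cellularity criterion~\cite{McM}; see also~\cite{Dav}.

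\begin{prop}\label{prop:CE}
A continuous proper surjection between domains in $\R^3$ whose fibers are cell-like is a near-homeomorphism.
\end{prop}

The following special case of a theorem of Wright~\cite{Wr} is needed only for Theorem~\ref{thm:neo}.

\begin{prop}\label{prop:Wright}
Let $f\colon\Omega\to\Omega'$ be monotone, and suppose that $H_1(f^{-1}(B);\Z)=0$ for every open ball $B$ with $\overline B\subset\Omega'$. Then all fibers of $f$, except for a locally finite collection, are cellular.
\end{prop}

In the opposite direction we use a standard observation.

\begin{lem}\label{le:obstruction}
If a fiber $\Gamma=f^{-1}(y)$ of a monotone map $f\colon\Omega\to\Omega'$ is homeomorphic to a non-contractible finite graph, then $f$ is not a locally uniform limit of embeddings $g_k\colon\Omega\to\R^3$.
\end{lem}

\begin{proof}
Since $\Gamma$ is a neighborhood retract, $U=f^{-1}(B(y,2r))$ retracts onto $\Gamma$ for small $r$. Suppose that $|g_k-f|<r$ on $\overline U$. Then $B(y,r)$ contains $g_k(\Gamma)$ and misses $g_k(\partial U)$, so $B(y,r)\subset g_k(U)$ by invariance of domain. Thus $\Gamma$ is contractible in $g_k^{-1}(B(y,r))\subset U$, and hence in itself. This is a contradiction.
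\end{proof}

\subsection{The co-area formula}

If $u\in W^{1,1}_{\loc}(\Omega)$ is continuous and $E\subset\Omega$ is measurable, then by \cite[Theorem 1.1]{MSZ}
\begin{equation}\label{eq:coarea}
\int_E|\nabla u|\,dx=\int_{\R}\mathcal H^2\big(E\cap u^{-1}(t)\big)\,dt .
\end{equation}

\subsection{The inverse of a monotone map}\label{sec:inverse}

Let $f\colon\Omega\to\Omega'$ be a monotone map of finite distortion in $W^{1,3}_{\loc}$. Then $f$ is differentiable a.e.\ and satisfies the Lusin condition $(N)$, see \cite[Corollary 2.25 and Theorem 4.5]{HK}. Let $G$ be the set where $f$ is differentiable and $J_f>0$. Note that $Df=0$ a.e.\ outside $G$. A point of $G$ is isolated in its fiber, so it is the whole fiber. By the area formula $|f(\Omega\setminus G)|=0$. Hence $h=(f|_G)^{-1}$ is defined a.e.\ in $\Omega'$, and
\begin{equation}\label{eq:area}
\int_{\Omega'}u(h(y))\,dy=\int_\Omega u(x)J_f(x)\,dx
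\end{equation}
for every Borel function $u\ge0$.

For a smooth $k$-form $\omega$ on $\Omega$, let $f_*\omega(y)$ be the pull-back of $\omega(h(y))$ by the linear map $Df(h(y))^{-1}$. Then
\begin{equation}\label{eq:push}
|f_*\omega|\lesssim\Big(|\omega|\,\frac{|Df|^{3-k}}{J_f}\Big)\circ h ,
\end{equation}
so $f_*\omega$ is locally integrable. The next lemma is known, compare~\cite{Sv,KO}.

\begin{lem}\label{le:inverse}
We have $h\in W^{1,1}_{\loc}(\Omega',\R^3)$, and for every Borel set $E\subset\Omega'$
\begin{equation}\label{eq:W12}
\int_E|Dh|^2\,dy\le\int_{f^{-1}(E)}K_f|Df|\,dx .
\end{equation}
If $\omega$ is a closed smooth form of degree $1$ or $2$, then $f_*\omega$ is weakly closed.
\end{lem}

\begin{proof}
Let $\omega$ be a smooth $k$-form, $k\le2$, and let $\beta$ be a smooth $(2-k)$-form with compact support in $\Omega'$. The form $f^*\beta$ has compact support because $f$ is proper, and $df^*\beta=f^*d\beta$ because $f\in W^{1,3}_{\loc}$. Therefore
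\[
\int_\Omega d\omega\wedge f^*\beta=(-1)^{k+1}\int_\Omega\omega\wedge f^*d\beta .
\]
If $k=0$ or $d\omega=0$, both integrands vanish a.e.\ outside $G$. Then \eqref{eq:area} turns this identity into $df_*\omega=f_*d\omega$. Taking the coordinate functions for $\omega$ gives $Dh=(Df)^{-1}\circ h$. Finally, $|(Df)^{-1}|^2J_f\le|Df|^4/J_f=K_f|Df|$ on $G$, which yields \eqref{eq:W12}.
\end{proof}

\section{Proof of Theorem \ref{thm:pos}}\label{sec:pos}

Throughout this section $f$ is as in Theorem~\ref{thm:pos}. Since $p\ge1$, H\"older's inequality gives
\[
K_f^{1/2}\in L^1_{\loc}(\Omega)\qquad\text{and}\qquad K_f|Df|\in L^1_{\loc}(\Omega).
\]
The first condition is used in Lemma~\ref{le:graph}, and the second in Lemma~\ref{le:section}.

\begin{lem}\label{le:graph}
Let $\overline{B(y,r)}\subset\Omega'$ and $U=f^{-1}(B(y,r))$. There are $r'\in(0,r)$ and a finite graph $\Gamma\subset U$ such that the inclusion of $f^{-1}(B(y,r'))$ in $U$ is homotopic in $U$ to a map into $\Gamma$.
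\end{lem}

\begin{proof}
We begin with the co-area estimate from~\cite{DOZZ}. For $0<\rho<r/2$ let $A_\rho=\{\rho<|f-y|<2\rho\}$. By \eqref{eq:coarea} for $u=|f-y|$, H\"older's inequality and \eqref{eq:area},
\[
\int_\rho^{2\rho}\mathcal H^2\big(f^{-1}(\partial B(y,t))\big)\,dt\le\int_{A_\rho}K_f^{1/3}J_f^{1/3}\,dx
\le C\rho\Big(\int_{A_\rho}K_f^{1/2}\,dx\Big)^{2/3}.
\]
The last integral tends to zero with $\rho$, by dominated convergence. Thus the sets $f^{-1}(\partial B(y,t))$ have arbitrarily small area for suitable $t$. Every line meeting $f^{-1}(y)$ meets each of these sets. Consequently the projections of $f^{-1}(y)$ to the coordinate planes have measure zero.

We now use the projections of Federer and Fleming~\cite{FF}. Take a cubical grid whose cubes have diameter less than the distance from $f^{-1}(\overline{B(y,r/2)})$ to $\partial U$. Let $Z$ be the union of the lines through the centers of the cubes parallel to the axes. By the previous paragraph, we may translate the grid so that $Z$ misses $f^{-1}(y)$. Since $f$ is proper, $Z$ misses $f^{-1}(B(y,r'))$ for some $r'<r/2$.

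Project radially from the centers of the cubes, and then from the centers of their faces. This deforms $\R^3\setminus Z$ into the union of the edges, and each point stays in its cube. The cubes meeting $f^{-1}(B(y,r'))$ lie in $U$, so we may take the union of their edges as $\Gamma$.
\end{proof}

Next we construct approximate right inverses of $f$. The use of averages in the critical dimension two goes back to Schoen and Uhlenbeck~\cite{SU}.

\begin{lem}\label{le:section}
Let $B$ be a ball with $\overline B\subset\Omega'$, and let $\varepsilon>0$. There is a continuous map $g\colon\overline B\to\Omega$ with $|f(g(y))-y|<2\varepsilon$ for all $y\in\overline B$.
\end{lem}

\begin{proof}
Let $F_i$ be the closed $i\varepsilon$-neighborhood of $B$. We may assume that $F_2\subset\Omega'$. Apply Lemma~\ref{le:graph} with $r=\varepsilon/2$ at each point of $F_1$. Graphs have trivial $\pi_2$, so a Lebesgue number argument gives $\delta\in(0,\varepsilon)$ with the following property.
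\begin{itemize}
\item[$(*)$] For $y\in F_1$, every continuous map $\Sp^2\to f^{-1}(B(y,\delta))$ is null-homotopic in $f^{-1}(B(y,\varepsilon))$.
\end{itemize}
Choose $\tau>0$ so that $x\in f^{-1}(F_2)$ and $|x-x'|\le\tau$ imply $x'\in\Omega$ and $|f(x)-f(x')|<\delta/4$.

By \eqref{eq:W12}, $|Dh|\in L^2(F_2)$. For $r<\delta/4$ and $y\in F_1$, let $h_r(y)$ be the mean value of $h$ over $B(y,r)$. The map $h_r$ is continuous. Let $E_r$ be the set of those $y\in F_1$ for which the mean value of $|h-h_r(y)|^2$ over $B(y,r)$ exceeds $\tau^2$. If $y\in F_1\setminus E_r$, then $|h(y')-h_r(y)|\le\tau$ for some $y'\in B(y,r)\cap f(G)$. Hence
\begin{equation}\label{eq:good}
h_r(y)\in\Omega\quad\text{and}\quad|f(h_r(y))-y|<\delta/2\qquad\text{for }y\in F_1\setminus E_r .
\end{equation}

Let $y_1,\dots,y_N$, $N=N(r)$, be a maximal $2r$-separated subset of $E_r$. The balls $B(y_i,r)$ are disjoint, and the Poincar\'e inequality gives
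\[
\tau^2rN\le C\int_{\bigcup_iB(y_i,r)}|Dh|^2\,dy .
\]
This shows first that $rN$ is bounded. The union of the balls then has measure $O(r^2)$, so the same inequality shows that $rN\to0$ as $r\to0$. The projection of $E_r$ to each coordinate axis has length at most $4rN$. For small $r$ we can therefore place a cubical grid of side $\delta/4$ so that all its faces miss $E_r$.

Let $Q$ be a cube of this grid meeting $\overline B$, with center $y_Q$. Then $Q\subset F_1$, and \eqref{eq:good} gives $h_r(\partial Q)\subset f^{-1}(B(y_Q,\delta))$. By $(*)$, $h_r|_{\partial Q}$ extends to a continuous map $Q\to f^{-1}(B(y_Q,\varepsilon))$. Together these extensions form the required map $g$.
\end{proof}

It remains to localize the classical fact that maps of degree one are surjective on fundamental groups.

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Fix $y\in\Omega'$ and a small $r>0$. Put $B_i=B(y,ir)$ and $U_i=f^{-1}(B_i)$ for $i=1,\dots,4$. The sets $U_i$ are connected since $f$ is monotone. Lemma~\ref{le:section} gives a continuous $g\colon\overline{B_3}\to U_4$ with $|f\circ g-\mathrm{id}|<r$. In particular, $g(\partial B_3)$ misses $U_1$. Choose $x_0\in G\cap U_1$. It is the only preimage of $f(x_0)$, and $f$ has local index $1$ there. Hence
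\[
\deg(g,B_3,x_0)=\deg(f\circ g,B_3,f(x_0))=1 .
\]
Let $\Pi\colon\widetilde U\to U_4$ be the universal covering, and let $\tilde g$ be a lift of $g$. Then
\[
1=\sum_{\tilde x\in\Pi^{-1}(x_0)}\deg(\tilde g,B_3,\tilde x),
\]
where only finitely many terms are nonzero. The function $\deg(\tilde g,B_3,\cdot)$ is constant on each component of $\Pi^{-1}(U_1)$. Each component contains exactly $m$ points of $\Pi^{-1}(x_0)$, where $m$ is the order of the image of $\pi_1(U_1)$ in $\pi_1(U_4)$. Thus $m$ is finite and divides $1$.

It follows that every finite graph in $U_1$ is contractible in $U_4$. By Lemma~\ref{le:graph}, $f^{-1}(y)$ is contractible in $U_4$. Every neighborhood of $f^{-1}(y)$ contains $U_4$ for small $r$, so the fiber is cell-like. Proposition~\ref{prop:CE} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:neg}}\label{sec:neg}

We construct the map on $\Sp^3\subset\mathbb C^2$ and transfer it to the ball at the end. In this section $x$, $y$ and $t$ are real coordinates. We write $e(\alpha)=e^{2\pi i\alpha}$ and $\|x\|=\dist(x,2\Z)$, and $\equiv$ denotes equality modulo $1$.

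\medskip
\textbf{Step 1: A Lipschitz model.}
Write the points of $\Sp^3$ as
\begin{equation}\label{eq:join}
\big(\cos(\tfrac\pi2\ell)\,e(\alpha),\ \sin(\tfrac\pi2\ell)\,e(\beta)\big),\qquad 0\le\ell\le1,\quad\alpha,\beta\in\R/\Z .
\end{equation}
Let $\Sigma$ be the set of points that have such a representation with $2\alpha\equiv3\beta$. It is the disjoint union of the graphs $\{2\alpha\equiv3\beta\equiv y\}$, $y\in\R/\Z$. Each of these joins two points of the circle $\ell=0$ to three points of the circle $\ell=1$, and is a copy of $K_{2,3}$. They are the familiar spines of the Milnor fibers of the trefoil, see \cite[\S9]{Mil1}. We collapse each of them to a point of the circle $S=\{\ell=0\}$.

Let $\Delta$ be the closed square in $\R^2$ formed by the points
\[
\big(\ell,\ (2\psi-1)\min\{\ell,1-\ell\}\big),\qquad0\le\ell,\psi\le1,
\]
and let $V=\Delta\times\R/\Z$, with last coordinate $\sigma$. Define $\Phi_1\colon V\to\Sp^3$ by \eqref{eq:join} with
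\[
\alpha=3\sigma+\tfrac12\ell\psi,\qquad\beta=2\sigma-\tfrac13(1-\ell)\psi .
\]
The value does not depend on $\psi$ when $\ell=0$ or $\ell=1$, so $\Phi_1$ is well defined and continuous. We have $2\alpha-3\beta=\psi$, and $2$ and $3$ are coprime. Hence $\Phi_1$ maps the interior $V^\circ$ homeomorphically onto $\Sp^3\setminus\Sigma$, and $\Phi_1(\partial V)=\Sigma$. The pull-back of the round metric is comparable to
\[
d\ell^2+(1-\ell)^2d\alpha^2+\ell^2d\beta^2\approx d\ell^2+\min\{\ell,1-\ell\}^2d\psi^2+d\sigma^2 .
\]
To see this, substitute $3\beta=2\alpha-\psi$ if $\ell\le\frac12$, and $2\alpha=3\beta+\psi$ otherwise. The right-hand side is comparable to the flat metric of $V$. Thus $\Phi_1$ is locally bi-Lipschitz in $V^\circ$ with a uniform constant.

Parametrize $\partial\Delta$ by $b(x)$, $x\in\R/2\Z$, so that $\ell=\|x\|$, with $\psi=1$ for $0<x<1$ and $\psi=0$ for $1<x<2$. Write the points of $\Delta$ as $(1-\frac t2)b(x)+\frac t2(\frac12,0)$ with $0\le t\le2$, and put
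\[
y=6\sigma+\tfrac12(x+\|x\|).
\]
Then $(x,y,t)$ are bi-Lipschitz coordinates on the collar $\{t\le1\}$ of $\partial V$. They identify it with $(\R^2/\Lambda)\times[0,1]$, where $\Lambda$ is the lattice generated by $(2,1)$ and $(0,6)$. Moreover,
\begin{equation}\label{eq:bdry}
\ell=\|x\|\quad\text{and}\quad2\alpha\equiv3\beta\equiv y\qquad\text{on }\partial V .
\end{equation}
In particular, points of $\partial V$ with the same image under $\Phi_1$ have the same $\|x\|$ and the same $y$ modulo $1$.

Next define $\Phi_2\colon V\to\Sp^3$ by
\[
\Phi_2=\big(\cos(\tfrac\pi4t)\,e(6\theta+\tfrac x2),\ \sin(\tfrac\pi4t)\,e(\theta)\big),\qquad\theta=\sigma+\tfrac1{12}\ell .
\]
For fixed $\theta$, the first component maps the interior of $\Delta$ homeomorphically onto the open unit disk. So $\Phi_2$ is a locally bi-Lipschitz homeomorphism of $V^\circ$ onto $\Sp^3\setminus S$. Since $6\theta+\frac x2=y+\frac t4(\frac12-\|x\|)$, we have $\Phi_2=(e(y),0)$ on $\partial V$. By the same identity, in the collar the pull-back of the round metric by $\Phi_2$ is comparable to
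\begin{equation}\label{eq:metric}
t^2dx^2+dy^2+dt^2 .
\end{equation}

By \eqref{eq:bdry}, $f_0=\Phi_2\circ\Phi_1^{-1}$ is a well-defined continuous map of $\Sp^3$ onto itself. Its fibers over $S$ are the graphs above, and all other fibers are points. In the image of the collar,
\begin{equation}\label{eq:model}
|Df_0|\approx1,\qquad|J_{f_0}|\approx t,\qquad\dist(f_0,S)\approx t .
\end{equation}
Thus $|Df_0|^3/|J_{f_0}|\approx1/t$ belongs to $L^p$ for all $p<1$. If $p<1$, we take $f=f_0$ and go to Step~5. This covers the case $s=\infty$.

\medskip
\textbf{Step 2: The widths of the strips.}
Assume now that $s<\infty$ and $1\le p<s/(s-1)$. We can then fix $a>1$ with
\begin{equation}\label{eq:a}
\frac1{2-p}<a<\frac{s-1}{s-2},
\end{equation}
and we set $\gamma=(2-p)/(p+1)\in(0,1)$. We build a family of doubling measures of Kahane's type~\cite{Kah} which oscillates rapidly with a parameter. The resulting foliation is in the spirit of Katok's example~\cite{Mil2}.

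Let $k\ge4$ be a large integer and $M=k^2+2$. Define $1$-periodic functions by $m_0=m_{M-1}=M^{-a}$ and
\[
m_i(\varphi)=M^{-a}+(1-M^{1-a})\Big(\frac1k-\dist\Big(\varphi-\frac i{k^2},\Z\Big)\Big)^+,\qquad1\le i\le k^2 .
\]
The $k$ tent functions whose indices lie in one residue class modulo $k$ add up to $1/k$. Hence
\[
\sum_{i=0}^{M-1}m_i=1,\qquad M^{-a}\le m_i\le\tfrac12,\qquad|m_i'|\le1 .
\]
Let $\mathcal D_j$ be the family of intervals $[\nu M^{-j},(\nu+1)M^{-j}]$, $\nu\in\Z$. Denote the children of $I\in\mathcal D_j$, from left to right, by $I_0,\dots,I_{M-1}$. We define positive functions $\rho_I$ on $[0,1]$ by $\rho_I=1$ for $I\in\mathcal D_0$ and
\[
\rho_{I_i}(x)=\rho_I(x)\,m_i(\varphi_I(x)),\qquad\varphi_I(x)=\int_0^x\frac{du}{\rho_I(u)} .
\]
By induction, for $I\in\mathcal D_j$ and for $I'\in\mathcal D_j$ adjacent to $I$,
\begin{equation}\label{eq:rho}
\rho_I\le2^{-j},\qquad|\rho_I'|\le2,\qquad\rho_{I'}\le M^a\rho_I .
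\end{equation}
Indeed, $|\rho_{I_i}'|\le\frac12|\rho_I'|+1$. The last inequality is clear for intervals with the same parent. For other adjacent intervals the ratio equals that of their parents, because $m_0=m_{M-1}$ is constant.

\begin{lem}\label{le:sums}
If $k$ is large enough, then for all $j\ge0$
\[
A_j:=\sum_I|I|^s\int_0^1\rho_I^{2-s}\,dx\le2^{-j},\qquad
B_j:=\sum_I\Big(\int_0^1\rho_I^\gamma\,dx\Big)^{p+1}\le2^{-j},
\]
where the sums run over the intervals $I\in\mathcal D_j$ contained in $[0,1]$.
\end{lem}

\begin{proof}
Use $\varphi=\varphi_I(x)$ as the variable of integration. Then $dx=\rho_I\,d\varphi$ and $|d\log\rho_I/d\varphi|=|\rho_I'|\le2$. Since $\varphi_I(1)\ge1$, we can cover $[0,\varphi_I(1)]$ by subintervals of unit length with overlap at most two. On each of them $\rho_I$ varies by a factor at most $e^2$. Therefore, for $\mu\in\R$,
\[
\int_0^1\rho_{I_i}^\mu\,dx\le2e^{2|\mu+1|}\int_0^1m_i^\mu\,d\varphi\int_0^1\rho_I^\mu\,dx .
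\]
We have $\int_0^1m_i^{2-s}\le M^{a(s-2)}$ and $\int_0^1m_i^\gamma\le M^{-a\gamma}+2k^{-1-\gamma}$. As $(1+\gamma)(p+1)=3$, it follows that
\[
A_{j+1}\le C(s)M^{1-s+a(s-2)}A_j,\qquad B_{j+1}\le C(p)\big(M^{1-a(2-p)}+Mk^{-3}\big)B_j .
\]
By \eqref{eq:a} both factors tend to zero as $k\to\infty$, and $A_0=B_0=1$.
\end{proof}

We fix such a $k$. From now on, constants may depend on $s$, $p$, $a$ and $M$, but not on $j$ or $I$.

\medskip
\textbf{Step 3: Two homeomorphisms of the collar.}
We introduce three sequences of piecewise affine functions depending on $x\in[0,1]$.

First, let $\eta_j(x,\cdot)\colon\R\to\R$ vanish at $0$ and be affine on each $I\in\mathcal D_j$, with increment $\rho_I(x)$. Then $\eta_{j+1}=\eta_j$ at the endpoints of these intervals, and \eqref{eq:rho} gives $|\partial_x\eta_j|\le2Mj$. The functions $\eta_j$ converge uniformly to a continuous function $\eta$, which is strictly increasing in its second variable and satisfies $\eta(x,Y+1)=\eta(x,Y)+1$.

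Second, let $\tau_j(x,\cdot)$ be affine on each interval $\eta_j(x,I)$, $I\in\mathcal D_j$, and equal to $\max\{\rho_I(x),\rho_{I'}(x)\}$ at the common endpoint of adjacent intervals $\eta_j(x,I)$ and $\eta_j(x,I')$. Then $\tau_0=1$, and for $y\in\eta_j(x,I)$
\begin{equation}\label{eq:tau}
\rho_I\le\tau_j\le M^a\rho_I,\qquad\tau_{j+1}\le\tfrac12\tau_j,\qquad|\partial_y\tau_j|\lesssim1,\qquad|\partial_x\tau_j|\lesssim1+j .
\end{equation}
It suffices to check the second inequality at the nodes of $\tau_{j+1}$. At an old node $\tau_{j+1}=M^{-a}\tau_j$, and at a new one $\tau_{j+1}\le\rho_I/2$. The last inequality holds because $x\mapsto\tau_j(x,\eta_j(x,Y))$ is $2$-Lipschitz for each $Y$.

Third, put $w_I=\rho_I^\gamma/\int_0^1\rho_I^\gamma$. Since $\rho_I\le1$ is $2$-Lipschitz, $\int_0^1\rho_I^\gamma\gtrsim\rho_I(x)^{1+\gamma}$ for every $x$. Hence
\begin{equation}\label{eq:w}
w_I\lesssim1/\rho_I .
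\end{equation}
Let $\xi_j(x,\cdot)$ be affine on each $I\in\mathcal D_j$ and equal to $\int_0^xw_I$ at the left endpoint of $I$.

For $T=(1-\lambda)M^{-j}+\lambda M^{-j-1}$ with $0\le\lambda\le1$, we set
\begin{align*}
y&=(1-\lambda)\eta_j(x,Y)+\lambda\eta_{j+1}(x,Y),\\
t&=(1-\lambda)\tau_j(x,y)+\lambda\tau_{j+1}(x,y),\\
X&=(1-\lambda)\xi_j(x,Y)+\lambda\xi_{j+1}(x,Y),
\end{align*}
and define
\[
P(x,Y,T)=(x,y,t),\qquad R(x,Y,T)=(X,Y,T).
\]
The functions $Y\mapsto y(x,Y,T)$, $T\mapsto t(x,y,T)$ and $x\mapsto X(x,Y,T)$ are increasing bijections of $\R$, $(0,1]$ and $[0,1]$, respectively. So $P$ and $R$ are homeomorphisms of $[0,1]\times\R\times(0,1]$, equal to the identity for $T=1$. The map $P$ extends to a homeomorphism of the closed slab by $P(x,Y,0)=(x,\eta(x,Y),0)$.

Fix $I\in\mathcal D_j$ and consider the box $W_I=[0,1]\times I\times[M^{-j-1},M^{-j}]$. Write $\rho=\rho_I(x)$, and regard $t$ as a function of $(x,y,T)$. By \eqref{eq:rho} and \eqref{eq:tau}, a.e.\ in $W_I$ we have
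\begin{align*}
\partial_Yy&\approx\rho/|I|,&|\partial_Ty|&\lesssim\rho/|I|,&|\partial_xy|&\lesssim1+j,\\
\partial_Tt&\approx\rho/|I|,&|\partial_yt|&\lesssim1,&|\partial_xt|&\lesssim1+j,\\
\partial_xX&\approx w_I,&|\partial_YX|&\lesssim1/|I|,&|\partial_TX|&\lesssim1/|I| .
\end{align*}
For the last line, note that $0\le\xi_j\le1$ and that $\partial_xX$ is a convex combination of functions $w_{I'}$ with $\rho_{I'}\approx\rho_I$. In particular, $P$ and $R$ are locally bi-Lipschitz for $T>0$, with
\begin{equation}\label{eq:jac}
J_P\approx\rho^2/|I|^2,\qquad J_R\approx w_I .
\end{equation}
Now regard $(X,Y,T)=R\circ P^{-1}$ as a function of $(x,y,t)$. Differentiating implicitly, first for $T$ and then for $Y$, and using \eqref{eq:w}, we obtain on $P(W_I)$
\begin{equation}\label{eq:grad}
|\nabla T|+|\nabla Y|\lesssim(1+j)\frac{|I|}\rho,\qquad|\nabla X|\lesssim\frac{1+j}\rho .
\end{equation}

\medskip
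\textbf{Step 4: The map and its distortion.}
Extend $P$ and $R$ to all $x\in\R$ so that they commute with the reflections in the planes $x\in\Z$. They also commute with the unit translation of the second variable, and hence with $\Lambda$. So they descend to the collar, and we extend them by the identity to the rest of $V$. Define
\[
f=\Phi_2\circ R\circ P^{-1}\circ\Phi_1^{-1}\colon\ \Sp^3\setminus\Sigma\to\Sp^3\setminus S .
\]
This is a locally bi-Lipschitz homeomorphism. The map $\Phi_2\circ R\circ P^{-1}$ extends continuously to $\partial V$ with the value $(e(Y),0)$, where $y=\eta(\|x\|,Y)$. This value depends only on $\|x\|$ and on $y$ modulo $1$. By \eqref{eq:bdry}, $f$ extends continuously to $\Sp^3$. Its fiber over $(e(Y),0)$ is
\[
\{2\alpha\equiv3\beta\equiv\eta(\ell,Y),\ 0\le\ell\le1\},
\]
which is again a copy of $K_{2,3}$.

On the part of $\Sp^3$ corresponding to $P(W_I)$ we have $T\approx|I|$. Thus \eqref{eq:metric}, \eqref{eq:jac} and \eqref{eq:grad} give
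\[
|Df|\lesssim(1+j)\frac{|I|}{\rho_I},\qquad|J_f|\approx\frac{|I|^3w_I}{\rho_I^2},\qquad\frac{|Df|^3}{|J_f|}\lesssim\frac{(1+j)^3}{w_I\rho_I}.
\]
The section of $P(W_I)$ at a fixed $x$ has area comparable to $\rho_I(x)^2$. By the choice of $\gamma$ and $w_I$,
\[
\int_0^1w_I^{-p}\rho_I^{2-p}\,dx=\Big(\int_0^1\rho_I^\gamma\,dx\Big)^{p+1}.
\]
The collar consists of twelve congruent copies of $[0,1]^3$. Outside its image, $|Df|$ and $1/|J_f|$ are bounded. Lemma~\ref{le:sums} therefore yields
\begin{align*}
\int_{\Sp^3\setminus\Sigma}|Df|^s&\lesssim1+\sum_j(1+j)^sA_j<\infty,\\
\int_{\Sp^3\setminus\Sigma}\Big(\frac{|Df|^3}{|J_f|}\Big)^p&\lesssim1+\sum_j(1+j)^{3p}B_j<\infty .
\end{align*}

\medskip
\textbf{Step 5: Passing to the ball.}
Since $\mathcal H^2(\Sigma)<\infty$, in a chart almost every line parallel to an axis meets $\Sigma$ in a finite set. As $f$ is continuous and its derivative is integrable, $f$ is absolutely continuous on almost all such lines. Hence $f\in W^{1,s}$. The Jacobian has constant sign on the connected set $\Sp^3\setminus\Sigma$, and we make it positive by precomposing with a reflection if necessary.

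The map $f$ is a diffeomorphism near some point $z$ with $1<t<2$. Choose an orientation-preserving diffeomorphism of $\Sp^3$ that agrees with $f^{-1}$ near $f(z)$. After precomposing with it, $f$ is the identity near a point outside $S$. We conjugate by the stereographic projection from that point and by a dilation. This gives a monotone map $f\colon\B\to\B$, equal to the identity near $\partial\B$, with the required integrability and fibers.

By Lemma~\ref{le:obstruction}, $f$ is not a locally uniform limit of homeomorphisms. A bounded sequence of homeomorphisms in $W^{1,3}$ is locally equicontinuous, see \cite[Chapter 2]{HK}. Hence $f$ is not a weak $W^{1,3}$-limit of homeomorphisms either.\qed

\section{Proof of Theorem \ref{thm:neo}}

For part (a) we push closed forms forward, as in~\cite{KO}, and pair them in the target.

\begin{proof}[Proof of Theorem \ref{thm:neo} (a)]
Since $J_f>0$ a.e., Section~\ref{sec:inverse} applies. For $k=1,2$ define $r_k>1$ by
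\[
\frac{(3-k)r_k}s+\frac{r_k-1}q=1 .
\]
By \eqref{eq:area} and H\"older's inequality,
\[
\int_{\Omega'}\Big(\frac{|Df|^{3-k}}{J_f}\circ h\Big)^{r_k}dy=\int_\Omega|Df|^{(3-k)r_k}J_f^{1-r_k}\,dx<\infty .
\]
So by \eqref{eq:push} smooth $k$-forms push forward to $L^{r_k}_{\loc}$. Our assumption says precisely that
\begin{equation}\label{eq:dual}
\frac1{r_1}+\frac1{r_2}=\frac{3/s+2/q}{1+1/q}\le1 .
\end{equation}

Let $B$ be a ball with $\overline B\subset\Omega'$, and let $U=f^{-1}(B)$. Let $\alpha$ be a closed smooth $1$-form on $U$, and let $\omega$ be a closed smooth $2$-form with compact support in $U$. Apply Lemma~\ref{le:inverse} to $f\colon U\to B$. Then $f_*\alpha=d\phi$ for some $\phi\in W^{1,r_1}_{\loc}(B)$, while $f_*\omega\in L^{r_2}(B)$ is closed and has compact support. By \eqref{eq:dual} we may mollify $\phi$ and pass to the limit, which gives
\[
\int_U\alpha\wedge\omega=\int_Bd\phi\wedge f_*\omega=0 .
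\]
By Poincar\'e duality, $H^1(U;\R)=0$. By Alexander duality, $H_1(U;\Z)\cong\check H^1(\Sp^3\setminus U;\Z)$, and this group is torsion free. Hence $H_1(U;\Z)=0$.

Fix $y\in\Omega'$. By Proposition~\ref{prop:Wright} there is a punctured ball $B^*$ centered at $y$ over which all fibers are cellular. Proposition~\ref{prop:CE} gives a homeomorphism $g\colon f^{-1}(B^*)\to B^*$ with $|g-f|<\frac12|f-y|$. For small $r$, the set
\[
f^{-1}(y)\cup g^{-1}\big(\overline{B(y,r)}\setminus\{y\}\big)
\]
is a compact neighborhood of $f^{-1}(y)$ bounded by a bicollared sphere. It is a closed topological ball by the generalized Schoenflies theorem~\cite{Br}. These balls decrease to $f^{-1}(y)$ as $r\to0$. Thus every fiber is cellular, and Proposition~\ref{prop:CE} applies to $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neo} (b)]
Since $1-3/s<1/q$, we can choose $\kappa\in(1-1/s,1)$ with $(3\kappa-2)q<1$. Note that $\kappa>2/3$. Let $f_0\colon\B\to\B$ be the Lipschitz model, normalized as in Step~5. Then $S$ is a round circle.

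The von Koch snowflake with similarity ratio $4^{-\kappa}$ has a parametrization $\phi\colon S\to\R^2$ with $|\phi(z)-\phi(z')|\approx|z-z'|^\kappa$. This quasisymmetric embedding extends to a quasiconformal map of the plane~\cite{Tuk}, and then to a sense-preserving quasiconformal map $\Psi_0$ of $\R^3$~\cite{Ahl}. By quasisymmetry,
\[
\dist(\Psi_0(z),\phi(S))\approx\dist(z,S)^\kappa,\qquad z\in\B .
\]
By a theorem of Tukia and V\"ais\"al\"a \cite[Section 7]{TV}, a quasiconformal map between proper subdomains of $\R^3$ lies within bounded quasihyperbolic distance of a homeomorphism between the same domains that is bi-Lipschitz in their quasihyperbolic metrics. Apply this to $\Psi_0$ on $\R^3\setminus S$, and extend the result by $\phi$. We obtain a sense-preserving homeomorphism $\Psi$ of $\R^3$, locally bi-Lipschitz off $S$, which satisfies the same distance estimate. Consequently all singular values of $D\Psi(z)$ are comparable to $\dist(z,S)^{\kappa-1}$ for a.e.\ $z\in\B$.

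Let $f=\Psi\circ f_0$. By \eqref{eq:model}, in the image of the collar
\[
|Df|\approx t^{\kappa-1},\qquad J_f\approx t^{3\kappa-2}.
\]
Since $(1-\kappa)s<1$ and $(3\kappa-2)q<1$, we have $\mathcal E^s_q[f]<\infty$. As in Step~5, $f\in W^{1,s}$. The map $f$ has the same fibers as $f_0$, so Lemma~\ref{le:obstruction} completes the proof.
\end{proof}

We close with two remarks on the scope of the results.

\begin{remark}\label{rk:KO}
For $n=3$ and $k=1$, the argument of~\cite{KO} takes a compactly supported closed $2$-form $\omega$, writes $f_*\omega=d\tau$ with $\tau\in L^3$, and concludes that $\omega=df^*\tau$. The assumption $K_f\in L^{1/2}$ does give $f_*\omega\in L^{3/2}$ and $f^*\tau\in L^1$. It does not give the last identity, as the map $f_0$ shows. Testing that identity pairs $f_*\omega$ with the push-forward of a $1$-form. In the proof above, \eqref{eq:dual} is what justifies the corresponding integration by parts.
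\end{remark}

\begin{remark}
Theorems~\ref{thm:pos} and~\ref{thm:neo}~(a) concern uniform approximation. We do not know whether, in these ranges, the approximating homeomorphisms can also be chosen to converge in the Sobolev norm. Outside these ranges, our examples rule out both kinds of approximation.
\end{remark}

\end{document}
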